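\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ree}{Re}

\begin{document}
\title[Best constants for extremal bases]{On the best constants for extremal bases of $\CC$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constants comparing the radii of any two extremal bases of a $\CC$-convex domain, and the norms given by an arbitrary minimal and an arbitrary maximal basis. We also find the optimal exponential rate in the related lower bound for the Bergman kernel.
\end{abstract}

\maketitle

\section{Introduction}

Estimates for the Bergman kernel and the invariant metrics of a convex or $\CC$-convex domain are usually written in an orthonormal basis adapted to the point. Two such bases are in use: the \textit{maximal} one, which goes back to Chen \cite{Che} and McNeal \cite{McN}, and the \textit{minimal} one \cite{Hef,NP,NPZ}. Nikolov, Pflug and Thomas \cite[Propositions 3.1 and 3.2]{NPT} proved that on a $\CC$-convex domain the two bases have comparable radii and define comparable norms, with constants depending only on the dimension. A footnote in a preprint version of \cite{NPZ} asks for the best constants. They are the subject of this note.

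We first describe the bases. Let $D\subset\CC^n$ be a domain containing no complex lines. We assume throughout that $D$ is weakly linearly convex, i.e.\ every boundary point lies on a complex hyperplane missing $D$. This holds if $D$ is $\CC$-convex, i.e.\ if its non-empty intersections with complex lines are simply connected domains \cite[Theorem 4.6.8]{Hor}. Fix $z\in D$ and put
$$d_D(z;X):=\sup\{r>0:z+r\DD X\subset D\},\qquad N(X):=1/d_D(z;X).$$
Then $N$ is a norm (see Section 3). The \textit{radius} of a unit vector $b$ is $1/N(b)$. A \textit{minimal} (\textit{maximal}) \textit{step} in a subspace $L$ picks a unit vector of $L$ of least (greatest) radius and leaves its orthogonal complement in $L$ for the next step.

(a) \textit{$k$-basis}, $0\le k\le n$ (see the remark in \cite[Section 3]{NPT}). Starting from $\CC^n$, pick $b_1,\dots,b_k$ by minimal steps and then $b_n,\dots,b_{k+1}$ by maximal steps. The radii satisfy $r_1\le\dots\le r_n$.

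(b) \textit{Minimal basis}. This is an $n$-basis $e_1,\dots,e_n$, with radii $s_j$.

(c) \textit{Maximal basis}. This is a $1$-basis $a_1,\dots,a_n$, with radii $m_j$.

None of these is unique in general. Set $s_D:=\prod s_j$, $m_D:=\prod m_j$,
$$E_D(X):=\sum_{j=1}^n\frac{|\langle X,e_j\rangle|}{s_j},\qquad
A_D(X):=\sum_{j=1}^n\frac{|\langle X,a_j\rangle|}{m_j}.$$

The closest earlier work is that of Gerdjikov and Nikolov \cite{GN}. For $k=0$ and $k=n$ they proved
\begin{equation}\label{GN}
N(X)\le\sum_{j=1}^n\frac{|\langle X,b_j\rangle|}{r_j}\le(2^n-1)N(X)
\end{equation}
and showed that $2^n-1$ is sharp. For the radii $r_j$ of a $0$-basis they obtained
$$(n-j+1)^{-1/2}\le r_j/s_j\le(2^j-1)\sqrt{n-j+1}.$$
They have the same upper bound for two minimal bases, and the bound $\sqrt{n-j+1}$ for two $0$-bases.

Our main result (Proposition \ref{main}) is that the radii $r_j$ of any $k$-basis and $r_j'$ of any $l$-basis satisfy
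\begin{equation}\label{radii}
r_j'\le2^{\min(k,j-1)}\rho\,r_j,\qquad
\rho:=\begin{cases}1,&j\le l,\\ \sqrt{n-j+1},&j>l,\end{cases}
\end{equation}
and that \textit{this constant is the best one for all $n,j,k,l$}.

For the two bases compared in \cite{NPT} one has $m_1=s_1$ and, for $2\le j\le n$,
\begin{equation}\label{free}
\begin{gathered}
\frac12\le\frac{m_j}{s_j}\le2^{j-1}\sqrt{n-j+1},\qquad
\frac1{2^{n-1}}\le\frac{m_D}{s_D}\le n^{n/2},\\
\frac1{2^n-1}\le\frac{A_D}{E_D}\le2^n-1.
\end{gathered}
\end{equation}
All six constants are the best ones. If $a_1=e_1$, which can be arranged whenever the point has a unique nearest boundary point, then
\begin{equation}\label{common}
\begin{gathered}
1\le\frac{m_j}{s_j}\le2^{j-2}\sqrt{n-j+1},\qquad
1\le\frac{m_D}{s_D}\le(n-1)^{(n-1)/2},\\
\frac1{2^{n-1}-1}\le\frac{A_D}{E_D}\le2^{n-1}-1.
\end{gathered}
\end{equation}
Here five constants are the best ones. We determine the sixth, the upper bound for $A_D/E_D$, only up to an additive error: it cannot be lowered by more than $5$. The bounds for $A_D/E_D$ follow at once from the argument for \eqref{GN}; what is new about them is their sharpness.

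We also revisit the estimates for which the bases were invented. We find the best constants for the Carath\'eodory and Kobayashi metrics, and we show that the best constant achievable in \eqref{GN} by an arbitrary orthonormal basis is exactly $n$. Finally, the lower bound $K_Ds_D^2\ge(16\pi)^{-n}$ of \cite{NPZ} for the Bergman kernel of a $\CC$-convex domain is improved to $(4\pi+o(1))^{-n}$, where $4\pi$ is optimal. The examples are in Section 2 and the estimates in Section 3.

\section{Examples}

In this section $z=0$ and $D$ is the unit ball of a norm $N$, so $D$ is bounded, balanced and convex. It is convenient to vary the Hermitian product; a diagonal change of variables restores the standard one. Let $y_1,\dots,y_n$ be the standard basis, $v_1,\dots,v_n$ the coordinates, and $V_i:=\spn(y_1,\dots,y_i)$. For $0\le h<n$ and $0<\eps<1$ put
$$\|v\|_\eps^2:=\sum_{i\le h}\eps^{2(h+1-i)}|v_i|^2+\sum_{i>h}|v_i|^2 .$$
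Linear forms $\ell_1,\dots,\ell_h$ and vectors $x_i\in V_i\setminus V_{i-1}$ form a \textit{chain} if $\ell_i(x_i)=1$ and $\ell_\nu(x_i)=0$ for $\nu<i$. We then put $L_0:=\CC^n$ and $L_i:=L_{i-1}\cap\ker\ell_i$.

\begin{Lemma}\label{chain}
Let the norm $N_\eps$ be the maximum of finitely many seminorms, each convergent as $\eps\to0$, among which are the moduli of the forms of a chain. Assume that, for each $i\le h$, the limits of all these seminorms except $|\ell_i|$ are less than $1$ at $x_i$. Then, for small $\eps$, the first $h$ minimal steps can be made so as to leave $L_1,\dots,L_h$, and
$$s_i=\eps^{h+1-i}\bigl(|v_i(x_i)|+o(1)\bigr),\qquad i\le h.$$

The same holds if there is one more exception at $x_1$, namely $|\ell_1'|$ for a form with $\ell_1'(x_1)=1$, provided that one of $\ell_1,\ell_1'$ is multiplied by the positive factor which makes their dual norms equal. This factor tends to $1$, and the first step can be made with either form.
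\end{Lemma}

\begin{proof}
Since $L_{i-1}\cap V_{i-1}=\{0\}$, a vector of $L_{i-1}$ is a fixed linear function of its coordinates $v_i,\dots,v_n$. Let $B$ be the closed $\|\cdot\|_\eps$-unit ball of $L_{i-1}$ and $w:=\eps^{h+1-i}$. On $wB$ we have $|v_i|\le1$ and $|v_\nu|\le\eps$ for $\nu>i$. Moreover, $\|x_i\|_\eps/w\to|v_i(x_i)|$. Hence $wB$ converges to the disc $\{\zeta x_i:|\zeta v_i(x_i)|\le1\}$. If $\sigma_\eps\to\sigma$ are seminorms, it follows that
$$w\max_B\sigma_\eps\to\sigma(x_i)/|v_i(x_i)|.$$
So for small $\eps$ the maximum of $N_\eps$ on $B$ is that of $|\ell_i|$. It is attained at a unit vector whose orthogonal complement in $L_{i-1}$ is $L_i$. In the second case the same formula shows that the factor tends to $1$, and both forms give the maximum for $i=1$.
\end{proof}

The forms $\ell_i$ in the first example come from Kahan's matrix \cite{Kah}, a variant of which is also used in \cite{GN}. The point here is to fit a second extremal basis into the same ball.

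\begin{Proposition}\label{ex1}
For any $n,j,k,l$, the ratio $r_j'/r_j$ can be arbitrarily close to the constant in \eqref{radii}, or larger. Moreover, for any $l$, the ratio $E_D(p)/N(p)$ can approach $2^n-1$ with $p$ parallel to the last vector of an $l$-basis.
\end{Proposition}

\begin{proof}
Let $h:=\min(k,j-1)$, $0<\delta<1$, $t:=1-\delta$. For $i\le h$ put
$$\ell_i:=v_i-t\sum_{\nu<i}v_\nu,\qquad \xi_i:=v_i-(1+t)^{i-1-h}v_j,$$
and let
$$\ell_*:=v_j-t\sum_{\nu\le h}v_\nu,\qquad p:=\sum_{i\le h}(1+t)^{i-1}y_i+(1+t)^hy_j.$$
Then $\ell_i(p)=\ell_*(p)=1$ and $\xi_i(p)=0$. Define further
$$\ell_1':=\xi_1-\delta(\xi_2+\dots+\xi_h),\qquad\ell_i':=\xi_i+\delta\ell_1'\quad(2\le i\le h).$$
Write $Z:=(v_{h+1},\dots,v_{j-1})$ and $R:=\rho\|p\|_\eps\ge\rho(1+t)^h$. Let $N_\eps$ be the maximum of
$$|\ell_i|,\ |\ell_i'|\ \ (i\le h),\qquad|\ell_*|,\qquad\|Z\|/\delta,\qquad\|v\|_\eps/R,$$
where $|\ell_1'|$ is rescaled as in Lemma \ref{chain}. If $h=0$, the forms $\ell_i,\ell_i'$ are absent.

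We check that the lemma applies to the two chains $(\ell_i,y_i)$ and $(\ell_i',x_i')$, where $x_1':=y_1$ and $x_i':=y_i+\delta y_1$ for $i\ge2$. The limits of the last two seminorms vanish on $V_h$. At $y_1$ the forms other than $\ell_1,\ell_1'$ take the values $-t$ and $\delta$. For $2\le i\le h$, the forms other than $\ell_i$ take at $y_i$ values in $\{0,-t,-\delta,-\delta^2,1-\delta^2\}$. The forms other than $\ell_i'$ take at $x_i'$ values in $\{0,\delta,-t\delta,1-t\delta,\delta^2-1\}$. All these numbers have modulus less than $1$. Fix a small $\eps$.

Begin the $k$-basis with the first chain, which leaves $\spn(y_{h+1},\dots,y_n)$. There $\ell_*=v_j$. If $k\ge j$, then $h=j-1$ and $r_j\le1/N_\eps(y_j)\le1$. If $k<j$, then $h=k$. The vectors $y_n,\dots,y_{j+1}$ have the greatest possible radius $R$, so we may take them as $b_n,\dots,b_{j+1}$. Then $b_j\in\spn(y_{h+1},\dots,y_j)$, whence $r_j\le\sqrt{1+\delta^2}$.

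Begin the $l$-basis with the second chain. The common kernel of its forms is the orthogonal sum of $\spn(y_{h+1},\dots,y_{j-1})$ and
$$H:=\spn(p,y_{j+1},\dots,y_n).$$
On this kernel
$$N_\eps(v)=\max\{|\zeta|,\ \|Z\|/\delta,\ \|v\|_\eps/R\},$$
where $\zeta$ is the coefficient of $p$. As $R\ge\|p\|_\eps\ge1$, any minimal steps with numbers $h+1,\dots,j-1$ may pick $y_{h+1},\dots,y_{j-1}$. Thus the first $\min(l,j-1)$ steps leave a space containing $H$.

If $l\ge j$, this space is $H$. On it $N_\eps=\|\cdot\|_\eps/R$, so $r_j'=R$. If $l<j$, then $\dim H=\rho^2$. Choose an orthonormal basis of $H$ whose members all have inner product $1/\rho$ with $p/\|p\|_\eps$. For them $\zeta=1/R$, so they have the greatest possible radius $R$. We may take them as $b_n',\dots,b_j'$, and again $r_j'=R$. In all cases
$$r_j'/r_j\ge\rho(2-\delta)^h/\sqrt{1+\delta^2},$$
and we let $\delta\to0$.

For the last assertion take $j=k=n$. Then $e_i$ is parallel to $y_i$, $b_n'$ is parallel to $p$, and $N_\eps(p)=1$. Since $N_\eps(y_i)\ge1$, we get $E_D(p)\ge\sum_{i=1}^n(2-\delta)^{i-1}$.
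\end{proof}

In the next two examples $h=n-1$, $k\in\{0,1\}$, and the standard basis is forced to be a $k$-basis as follows. For $j>k$ let $\lambda_j$ be a form which equals $v_j$ on $\spn(y_{k+1},\dots,y_j)$, and put
$$\Lambda_j:=\Bigl(|\lambda_j|^2+\sum_{k<i<j}\eps^{2(j-i)}|v_i|^2\Bigr)^{1/2}.$$
Then $\Lambda_j\to|\lambda_j|$, and $\Lambda_j=\|\cdot\|_\eps/\|y_j\|_\eps$ on that span. Let $N_\eps$ be the maximum of the $\Lambda_j$ and of the moduli of some further forms. Suppose that all coefficients of these forms and of the $\lambda_j$ have modulus at most $1$. Then $N_\eps(y_j)=1$ for $j>k$. Consequently, the maximal steps in $\spn(y_{k+1},\dots,y_n)$ may pick the directions $y_n,\dots,y_{k+1}$.

\begin{Proposition}\label{ex2}
For $n\ge2$, the ratios $A_D(e_n)/E_D(e_n)$ and $s_D/m_D$ can approach $2^n-1$ and $2^{n-1}$, respectively.
\end{Proposition}

\begin{proof}
Let $k=1$, $3/4<t<1$, and
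$$\lambda_j:=v_j-tv_1-\sum_{i>j}v_i\quad(j\ge2),\qquad
f_i:=y_1+\sum_{\nu=2}^i2^{i-\nu+1}y_\nu\quad(i\ge1).$$
Then $\lambda_j(f_i)=2-t$ for $j\le i$, and $\lambda_j(f_i)=-t$ for $j>i$. Let $(f_i^*)$ be the basis dual to $(f_i)$. Put
$$\ell_1:=f_1^*,\quad x_1:=y_1,\qquad\ell_i:=(f_i^*+\tfrac12f_1^*)/t,\quad x_i:=tf_i\quad(2\le i\le n).$$
We have $2y_i=f_i-2f_{i-1}+f_1$ for $i\ge2$. So the coefficients of $\ell_1$ are $1,-\frac12,\frac12,\dots,\frac12$, and those of $\ell_i$, $i\ge2$, have modulus at most $3/(4t)<1$.

Let $N_\eps$ be the maximum of $|v_1|$, the $\Lambda_j$ and the $|\ell_i|$. Here $\ell_1$ is rescaled to have the same dual norm as $\ell_1':=v_1$; the factor is less than $1$. For $i\ge2$ we have $\ell_\nu(x_i)=0$ if $\nu\ne i$, $v_1(x_i)=t$, and $|\lambda_j(x_i)|\le t(2-t)<1$. At $x_1$ all forms other than $\ell_1$ and $v_1$ have modulus less than $1$. So Lemma \ref{chain} applies.

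The form $v_1$ gives a maximal basis parallel to the standard one, with $m_i=\eps^{n-i}$ and $A_D(v)=\sum|v_i|$. The chain gives a minimal basis with $e_n$ parallel to $x_n$, and $N_\eps(x_n)=1$ for small $\eps$. Hence $s_i/m_i\to2t$ for $2\le i\le n$, while $E_D(x_n)=1$ and $A_D(x_n)=t(2^n-1)$. Let $t\to1$.
\end{proof}

\begin{Proposition}\label{ex3}
For $n\ge3$ and a $0$-basis $(b_j)$, the ratio of $\sum_j|\langle e_n,b_j\rangle|/r_j$ to $E_D(e_n)$ can approach $2^n-6$.
\end{Proposition}

\begin{proof}
Let $k=0$, $0\le\delta\le1/2$, and
$$\lambda_1:=v_1-\sum_{1<i<n}v_i+v_n,\qquad\lambda_j:=v_j-\sum_{i>j}v_i\quad(j\ge2).$$
Put $\ell_1:=\lambda_1$, $\ell_2:=\lambda_2+\delta v_1$ and, for $3\le j<n$,
$$\ell_j:=\lambda_j+(\tfrac12+\delta)v_1-v_2=\lambda_j-v_n+\tfrac12(\lambda_1-\lambda_2)+\delta v_1.$$
Let $N_\eps$ be the maximum of $\Lambda_1=|\ell_1|,\Lambda_2,\dots,\Lambda_n$ and $|\ell_2|,\dots,|\ell_{n-1}|$. The standard basis gives a $0$-basis, whose associated norm is $\sum|v_i|$.

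For $\delta=0$, the $\ell_i$ form a chain with $x_i:=y_i+\sum_{\nu<i}2^{i-1-\nu}y_\nu$, $i<n$. For $\nu\ne i$ we have $\lambda_\nu(x_i)=0$ and $|\ell_\nu(x_i)|\le1/2$. For small $\delta>0$ we still have a chain, whose vectors are real and depend continuously on $\delta$. Now $v_1(x_i)>0$ and
$$\lambda_2(x_2)=1-\delta v_1(x_2),\qquad\lambda_i(x_i)=1-\tfrac32\delta v_1(x_i)\quad(3\le i<n).$$
So Lemma \ref{chain} applies, and $e_n$ spans $L_{n-1}$. As $\delta\to0$, this line tends to the line spanned by
$$x:=(2^{n-1}-4,\ 2^{n-2}-1,\ 2^{n-3},\dots,2,1).$$
Indeed, $\lambda_1(x)=\lambda_2(x)=0$ and $\lambda_3(x)=\dots=\lambda_n(x)=1$. These equalities also give $N_\eps(x)\to1$ as $\eps,\delta\to0$. Finally, $E_D=N_\eps$ on $L_{n-1}$ and $\sum|v_i(x)|=2^n-6$.
\end{proof}

\begin{Proposition}\label{ex4}
For $n\ge2$, the ratio $m_D/s_D$ can approach $n^{n/2}$.
\end{Proposition}

\begin{proof}
Let $h=1$, $\omega:=\exp(2\pi\sqrt{-1}/n)$, $c:=\sqrt{1+(n-1)\eps^2}$, and
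$$\varphi_i:=\sum_{\nu=1}^n\omega^{i(\nu-1)}v_\nu,\qquad N_\eps:=\max\{c|v_1|,|\varphi_1|,\dots,|\varphi_n|\}.$$
All $n+1$ forms have dual norm $c/\eps$, so the first step can be made with any of them. On $\{v_1=0\}$, Parseval's identity gives $N_\eps\ge\|\cdot\|_\eps$, with equality at $y_2,\dots,y_n$. So there is a maximal basis with $m_D=\eps/c$.

Start a minimal basis with $\varphi_1$. Since $nv_1=\sum\varphi_i$, we have $N_\eps=\max|\varphi_i|$ on $\ker\varphi_1$ as soon as $c\le n/(n-1)$. Thus every step is made with one of the $\varphi_i$. After reordering these forms, the matrix $(\varphi_i(e_\nu))$ is triangular with diagonal entries of modulus $1/s_i$. Hence $1/s_D=n^{n/2}/\eps$ and $m_D/s_D=n^{n/2}/c$.
\end{proof}

The last example concerns arbitrary orthogonal bases.

\begin{Lemma}\label{poly}
Let $h=n-1$ and $N:=\max|v_i|$. Let $(x_j^\eps)$ be a $\|\cdot\|_\eps$-orthogonal basis with $N(x_j^\eps)=1$, ordered by increasing length. Then any limit point $(x_j)$, as $\eps\to0$, satisfies $x_j\in V_j$.
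\end{Lemma}

\begin{proof}
Take a unit vector $v\in V_j\cap\spn(x_j^\eps,\dots,x_n^\eps)$. Then
$$\frac1{\sqrt n\,\eps^{n-j}}\le N(v)\le\frac{\sqrt n}{\|x_j^\eps\|_\eps}.$$
So $\|x_j^\eps\|_\eps\le n\eps^{n-j}$, and $|v_i(x_j^\eps)|\le n\eps^{i-j}$ for all $i$.
\end{proof}

\section{Estimates}

Let $D$ be as in the introduction; we may assume that $z=0$. Denote by $D^*$ the set of linear forms omitting the value $1$ on $D$. Clearly, $|\ell|\le N$ for $\ell\in D^*$. If $N(X)>0$, the circle $\{\zeta X:|\zeta|=1/N(X)\}$ contains a boundary point of $D$, and some $\ell\in D^*$ equals $1$ there. This gives the known formula $N=\max_{\ell\in D^*}|\ell|$, so $N$ is a norm (cf.\ \cite{NPZ}).

Given a $k$-basis and $i\le k$, choose $\ell_i\in D^*$ with $|\ell_i(b_i)|=1/r_i$. On $\spn(b_i,\dots,b_n)$ this form has norm at most $1/r_i$, so it vanishes at $b_{i+1},\dots,b_n$. Therefore
\begin{equation}\label{coef}
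|\langle X,b_i\rangle|\le r_iN(X),\qquad X\in\spn(b_i,\dots,b_n),\ i\le k.
\end{equation}
For a minimal basis we also get
\begin{equation}\label{det}
|\det(\ell_1,\dots,\ell_n)|=1/s_D.
\end{equation}

We recall the proof of \eqref{GN} from \cite{GN}, since it works for every $k$. The left inequality is the triangle inequality. If $b$ is the vector picked first and $r$ is its radius, then $|\langle X,b\rangle|\le rN(X)$. This is \eqref{coef} for a minimal step, and follows from $\|X\|\le rN(X)$ for a maximal one. So the projection of $X$ onto $b^\perp$ has $N$-norm at most $2N(X)$, and induction gives the constant $1+2(2^{n-1}-1)$.

That argument is not precise enough for the radii. We need the following refinement.

\begin{Lemma}\label{double}
For any $k$-basis,
$$\|X\|\le2^{\min(k,j-1)}r_jN(X),\qquad X\in\spn(b_1,\dots,b_j).$$
\end{Lemma}

\begin{proof}
Let $h:=\min(k,j-1)$. On $\spn(b_{h+1},\dots,b_j)$ we have $\|X\|\le r_jN(X)$: either this space is a line, or $b_j$ was picked in it by a maximal step. So it suffices to prove the following for $i\le h$ and $R\ge r_i$. If $\|\cdot\|\le RN$ on $\spn(b_{i+1},\dots,b_j)$, then $\|\cdot\|\le2RN$ on $\spn(b_i,\dots,b_j)$.

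Let $X=\alpha b_i+Y$ with $Y\in\spn(b_{i+1},\dots,b_j)$ and $N(X)=1$. By \eqref{coef}, $|\alpha|\le r_i$, so we may assume that $Y\ne0$. Take a form $u$ with $|u|\le N$ and $u(Y)=N(Y)$. Its norm on $\spn(b_i,\dots,b_n)$ is at most $1/r_i$. By Bessel's inequality,
$$|u(b_i)|^2\le\frac1{r_i^2}-\frac{N(Y)^2}{\|Y\|^2}\le\frac{1-\tau^2}{r_i^2},\qquad\tau:=\frac{r_i}R.$$
Hence $N(Y)=u(X)-\alpha u(b_i)\le1+\sqrt{1-\tau^2}$, and
$$\|X\|^2\le R^2\Bigl(\tau^2+\bigl(1+\sqrt{1-\tau^2}\bigr)^2\Bigr)=2R^2\bigl(1+\sqrt{1-\tau^2}\bigr)\le4R^2.\qedhere$$
\end{proof}

\begin{Proposition}\label{main}
Let $D\subset\CC^n$ be a weakly linearly convex domain containing no complex lines. Then any $k$-basis and any $l$-basis at a point of $D$ satisfy \eqref{radii}. For all $n,j,k,l$ the constant is the best one, even for bounded convex domains.
\end{Proposition}

\begin{proof}
Take a unit vector $X\in\spn(b_1,\dots,b_j)\cap\spn(b_j',\dots,b_n')$. If $j\le l$, then $N(X)\le1/r_j'$ by the choice of $b_j'$. In any case
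$$N(X)\le\sum_{i\ge j}\frac{|\langle X,b_i'\rangle|}{r_i'}\le\frac{\sqrt{n-j+1}}{r_j'}.$$
So $N(X)\le\rho/r_j'$, and Lemma \ref{double} gives \eqref{radii}. Sharpness is Proposition \ref{ex1}.
\end{proof}

\begin{Proposition}\label{both}
Let $D$ be as in Proposition \ref{main}, $n\ge2$. Any minimal and any maximal basis at a point satisfy \eqref{free}, and all the constants there are the best ones. If $a_1=e_1$, then \eqref{common} holds. Its constants are the best ones, except that the best upper bound for $A_D/E_D$ is only asserted to lie in $[2^{n-1}-6,\,2^{n-1}-1]$.
\end{Proposition}

\begin{proof}
The sharp bounds for $m_j/s_j$ in \eqref{free} are the cases $(k,l)=(1,n)$ and $(n,1)$ of Proposition \ref{main}. The lower one gives $m_D\ge2^{1-n}s_D$. By \eqref{det}, the determinant of the matrix $(\ell_i(m_ja_j))$ has modulus $m_D/s_D$. Its entries have modulus at most $1$, so $m_D/s_D\le n^{n/2}$ by Hadamard's inequality. The bounds for $A_D/E_D$ follow from \eqref{GN}. These four bounds are sharp by Propositions \ref{ex1}, \ref{ex2} and \ref{ex4}.

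If $a_1=e_1$, the remaining vectors form a minimal basis and a $0$-basis for the restriction of $N$ to $e_1^\perp$. The same arguments in dimension $n-1$, with $k,l\in\{0,n-1\}$, give \eqref{common}. Conversely, any such pair of bases for a bounded balanced convex $G\subset\CC^{n-1}$ arises in this way from $D=\eta\DD\times G$ with $\eta$ small.

The Euclidean ball $G$ shows that both lower bounds $1$ are attained. Proposition \ref{ex1} handles the upper bound for $m_j/s_j$ and the lower bound for $A_D/E_D$. For $G=\DD^{n-1}$, the standard basis is minimal with radii $1$, and the Fourier basis is a $0$-basis with radii $\sqrt{n-1}$. This gives equality in the upper bound for $m_D/s_D$. The last assertion follows from Proposition \ref{ex3}, and is trivial for $n\le3$.
\end{proof}

\noindent{\bf Remark.} If $N$ is the maximum of the moduli of finitely many forms, the construction of a minimal basis is the QR factorization with column pivoting. Bounds of the shape $2^{j-1}\sqrt{n-j+1}$ are known there for singular values (cf.\ \cite{GE}).

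Pseudoconvexity alone gives no comparison. At the origin of $\{z\in\CC^3:\|z\|<1,\ |z_1|<\eta,\ |z_2z_3|<\eta\}$, with $\eta$ small, one has $s_2=\sqrt{2\eta}$ and $m_2=1$.
\smallskip

The last section of \cite{GN} is concerned with the exponential loss caused by the greedy choice of a basis. If any orthonormal basis is allowed, the exact loss is $n$. The upper bound below is a standard use of John's theorem.

\begin{Proposition}\label{best}
Let $D$ be as in Proposition \ref{main}. At each point some orthonormal basis satisfies \eqref{GN} with $n$ in place of $2^n-1$. No smaller constant works for all polydiscs.
\end{Proposition}

\begin{proof}
By John's theorem (see \cite{TJ} for the complex case) there is a Hermitian norm $Q$ with $N\le Q\le\sqrt nN$. Choose an orthonormal basis $(b_j)$ which is also $Q$-orthogonal. Then
$$\sum_j|\langle X,b_j\rangle|N(b_j)\le\sum_j|\langle X,b_j\rangle|Q(b_j)\le\sqrt n\,Q(X)\le nN(X).$$

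Suppose that a constant $c$ works for all polydiscs. Lemma \ref{poly} then gives $x_j\in V_j$ with $N(x_j)=1$ such that $\sum|c_j|\le cN(\sum c_jx_j)$ for all $c_j\in\CC$. In particular, the $x_j$ are independent, so $0<|v_j(x_j)|\le1$. The $j$-th coordinate of $\sum c_ix_i$ is $c_jv_j(x_j)+\beta_j$, where $\beta_j$ depends only on $c_{j+1},\dots,c_n$. Choose $c_n,\dots,c_1$ in turn so that this coordinate is unimodular and, if $\beta_j\ne0$, opposite in direction to $\beta_j$. Then all $|c_j|\ge1$ and $N(\sum c_jx_j)=1$. Hence $c\ge n$.
\end{proof}

Let $\gamma_D$ and $\kappa_D$ be the Carath\'eodory and Kobayashi metrics. On a $\CC$-convex domain $N/4\le\gamma_D\le\kappa_D\le N$, and $4$ may be replaced by $2$ if $D$ is convex (see \cite[Proposition 1]{NPZ} and the comment after it). We show that this loss and the loss in \eqref{GN} can occur together.

\begin{Proposition}\label{metric}
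Let $D\subset\CC^n$ be a $\CC$-convex domain containing no complex lines. Then
$$\frac{A_D}{4(2^n-1)}\le\gamma_D\le\kappa_D\le A_D,$$
and the same holds with $E_D$. For convex $D$, the number $4$ may be replaced by $2$. All these constants are the best ones.
\end{Proposition}

\begin{proof}
Only sharpness needs a proof, and the ball settles the upper bounds. Given any norm $N$ and $X_0$ with $N(X_0)=1$, let $K$ be the compact convex set of forms $\ell$ with $|\ell|\le N$ and $\ell(X_0)\ge0$. Put
\begin{align*}
D_1&:=\{X:\Ree\ell(X)<1\text{ for all }\ell\in K\},\\
D_2&:=\{X:\ell(X)\ne1\text{ for all }\ell\in K\}.
\end{align*}
Since $\max_K|\ell|=N$, these open sets contain no complex lines and $1/d_{D_i}(0;\cdot)=N$. Their slices by $\CC X_0$ are $\{\Ree\zeta<1\}$ and $\CC\setminus[1,\infty)$. So $\kappa_{D_1}(0;X_0)\le1/2$ and $\kappa_{D_2}(0;X_0)\le1/4$. The bases depend only on $N$, so we may apply this to the norms from Propositions \ref{ex1} and \ref{ex2} (any norm will do if $n=1$).

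Clearly, $D_1$ is convex. That $D_2$ is $\CC$-convex is a case of the duality in \cite{APS}; here is a direct proof. Let $X\ne X'$ lie in $D_2$. As $K$ is convex, there are $\mu,\mu'\in\CC$ such that $\mu(1-\ell(X))$ and $\mu'(1-\ell(X'))$ have positive real part for all $\ell\in K$, including $\ell=0$. The path
$$s\mapsto\frac{(1-s)\mu X+s\mu'X'}{(1-s)\mu+s\mu'},\qquad0\le s\le1,$$
joins $X$ to $X'$ in $D_2$ within their complex line. So slices are connected. The complement in the Riemann sphere of $\{\zeta:X+\zeta(X'-X)\in D_2\}$ is the image of $K$ under the continuous map $\ell\mapsto(1-\ell(X))/\ell(X'-X)$. Hence it is connected too.
\end{proof}

We turn to the Bergman kernel on the diagonal. It is known that $K_Ds_D^2\ge(4\pi)^{-n}$ for convex domains \cite{NP} and $K_Ds_D^2\ge(16\pi)^{-n}$ for $\CC$-convex ones \cite{NPZ}. The second bound applies Koebe's theorem in each of $n$ directions. It turns out that the resulting losses cannot accumulate. Put $w_0:=0$ and
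$$\Omega_n:=\{w\in\CC^n:|w_i-w_j|<4\text{ for }0\le i<j\le n\}.$$
Note that $\vol\Omega_n<(16\pi)^n$ for $n\ge2$.

\begin{Proposition}\label{kernel}
Let $D\subset\CC^n$, $n\ge2$, be a $\CC$-convex domain containing no complex lines. Then, with an absolute constant $C$,
$$K_Ds_D^2\ge\frac1{\vol\Omega_n}\ge\frac{\exp(-Cn^{1/3}\log n)}{(4\pi)^n},$$
and the same holds for $K_Dm_D^2$. In neither case can $4\pi$ be replaced by a smaller number.
\end{Proposition}

\begin{proof}
Let $\ell_1,\dots,\ell_n\in D^*$ be as in \eqref{det}, and $\ell_0:=0$. Fix $i\ne j$. The projective map $\Phi(X):=X/(1-\ell_j(X))$ preserves complex lines, so it sends $D$ onto a $\CC$-convex domain in $\CC^n$. The image of such a domain under a non-zero linear form is simply connected \cite[Proposition 4.6.7]{Hor}. Hence
$$g:=\frac{1-\ell_i}{1-\ell_j}=1+(\ell_j-\ell_i)\circ\Phi$$
maps $D$ onto a simply connected domain omitting $0$, with $g(0)=1$. (Such quotients also underlie Dubois' projective metric \cite{Dub}.) Koebe's theorem gives
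$$\gamma_D(0;X)\ge\tfrac14|g'(0)X|=\tfrac14|\ell_j(X)-\ell_i(X)|.$$
So $(\ell_1,\dots,\ell_n)$ maps $I:=\{X:\gamma_D(0;X)<1\}$ into $\Omega_n$. By \eqref{det}, $\vol I\le s_D^2\vol\Omega_n$.

B\l ocki and Zwonek \cite[Theorem 2]{BZ} proved that on any pseudoconvex domain $K_D(z)$ is at least the reciprocal of the volume of the Azukawa indicatrix at $z$. Our $D$ is pseudoconvex, and that indicatrix is contained in $I$. This proves the first inequality. Given a maximal basis, choose a minimal one with $e_1=a_1$; then $m_D\ge s_D$ by \eqref{common}.

To estimate $\vol\Omega_n$, we may assume that $n\ge4$. Let $q$ be even, $4\le q\le n$, and $\theta:=\exp(2\pi\sqrt{-1}/q)$. For $w\in\Omega_n$ put
$$h_\nu:=\max_{0\le j\le n}\Ree(\theta^\nu w_j),\qquad P:=\{\zeta\in\CC:\Ree(\theta^\nu\zeta)\le h_\nu\text{ for all }\nu\},$$
with $\nu$ taken modulo $q$. The polygon $P$ contains all the $w_j$ and touches each of its $q$ defining lines. So its sides have lengths
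$$\frac{h_{\nu-1}+h_{\nu+1}-2h_\nu\cos(2\pi/q)}{\sin(2\pi/q)},$$
and its perimeter is $2\tan(\pi/q)\sum h_\nu$. Since $h_\nu+h_{\nu+q/2}<4$, the perimeter is at most $4q\tan(\pi/q)$. By the isoperimetric inequality, the area of $P$ is at most $4\pi\tau^2$, where $\tau:=(q/\pi)\tan(\pi/q)$.

There is a $q$-element set $J\subset\{1,\dots,n\}$ such that all the maxima $h_\nu$ are attained on $J\cup\{0\}$. The coordinates $w_j$, $j\in J$, lie in $4\DD$ and determine $P$, while the others lie in $P$. By Fubini's theorem,
$$\vol\Omega_n\le\binom nq(16\pi)^q(4\pi\tau^2)^{n-q}\le(4\pi)^n(4n)^q\tau^{2n}.$$
As $\log\tau=O(q^{-2})$, it remains to take $q$ of order $n^{1/3}$.

For sharpness take $D:=\{\Ree v_i<1,\ 1\le i\le n\}$, with the Hermitian norm and the volume given by $\|\cdot\|_\eps$, $h=n-1$. At the origin $N=\max|v_i|$, the standard basis gives a minimal one, and $K_Ds_D^2=(4\pi)^{-n}$. The ratio $m_D/s_D$ is the modulus of the determinant of $(v_i(m_ja_j))$. By Lemma \ref{poly}, the limit points of this matrix are triangular, with entries of modulus at most $1$. Hence $\limsup_{\eps\to0}K_Dm_D^2\le(4\pi)^{-n}$.
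\end{proof}

Proposition \ref{kernel} determines only the exponential rate. We do not know the exact infimum of $K_Ds_D^2$ over $\CC$-convex domains for any $n\ge2$.

\end{document}
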